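\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\sV}{sVec}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\W{\mathrm W}
\def\cA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\II{\mathcal I}
\def\KK{\mathcal K}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\TT{\mathcal T}
\def\ZZ{\mathcal Z}
\def\fp{\mathfrak p}
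\def\one{\mathbf 1}
\def\ot{\otimes}
\def\bx{\boxtimes}
\def\ol{\overline}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}

\begin{document}

\begin{center}
{\Large\bf Vertex operator superalgebras and\\[1mm] non-minimal modular extensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a simple vertex operator superalgebra whose even part $V_\ev$ is strongly rational, and let $\CC^0_{V_\ev}$ be the M\"uger centralizer of the odd part in the category of $V_\ev$-modules. Under a positivity assumption, Dong, Ng and Ren realized the 16 modular extensions of $\CC^0_{V_\ev}$ of index 2 by tensoring $V$ with free fermions. We treat extensions of higher index and drop the positivity assumption. The extensions of index $d$ are shown to correspond bijectively to the nondegenerate braided fusion categories of dimension $2d$ with a fermion. We prove that each of them is the module category of $(V\ot U)_\ev$ for some vertex operator superalgebra $U$ when $d=2^a\ell^bc$. Here $c$ is square-free and $\ell$ is an odd prime subject to a class group condition, which holds for all $\ell<277$. A similar result holds for more general fusion subcategories. The main step is to realize by a vertex operator algebra every nondegenerate braided fusion category of dimension $p^aq^bc$, where $p,q$ are arbitrary odd primes or $\{p,q\}=\{2,\ell\}$.
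\end{abstract}

\section{Introduction}

A degenerate braided fusion category $\BB$ can be embedded in a nondegenerate one $\MM$ in many ways. We call $\MM$ an \emph{extension} of $\BB$, and $\dim\MM/\dim\BB$ its \emph{index}. If the M\"uger center of $\BB$ is the category $\sV$ of super vector spaces, the index is at least 2, and the extensions of index 2 are called minimal. Kitaev \cite{Ki} found that $\sV$ has 16 minimal extensions. The conjecture of \cite{BGH} that the same is true of every super-modular category is now a theorem: existence was proved in \cite{JR} and the count in \cite{LKW}.

The modules of a strongly rational vertex operator algebra $X$ form a modular tensor category $\CC_X$ \cite{Hu}. The reconstruction problem asks whether all pseudounitary modular categories arise in this way. It has been solved for pointed categories, for twisted doubles of finite groups \cite{EG1}, for centers of Tambara--Yamagami categories \cite{EG2}, and for gaugings of pointed categories by groups which fix every simple object \cite{GR}. For non-solvable groups these results depend on the recent theorem of Riesen \cite{R}. See \cite{DLRW} for the realization of reverse categories. There is also a relative form of the problem: if one extension of $\BB$ is realized by a vertex operator algebra, which other extensions are?

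Dong, Ng and Ren \cite{DNR1} answered this question for the minimal extensions of a super-modular category. Let $V$ be a vertex operator superalgebra such that $V_\ev$ is regular of CFT type (their assumption A1), and all irreducible untwisted or parity-twisted modules other than $V$ have positive weight (A2). They proved that the centralizer $\CC^0_{V_\ev}$ of $V_\od$ is super-modular, and that its 16 minimal extensions are the categories $\CC_{(V\ot F^l)_\ev}$ with $l$ taken modulo 16. Here $F^l$ is the superalgebra of $l$ free fermions. In \cite{DNR2} they studied the analogous construction for a Tannakian M\"uger center. Both papers are confined to minimal extensions.

In this paper we allow the index to grow, and we replace A2 by the self-duality of $V_\ev$. We prove in Theorem \ref{main} that the extensions of $\CC^0_{V_\ev}$ of any index $d$ correspond bijectively to the extensions of $\sV$ of index $d$, and that the bijection is induced by the tensor product with $V$. We then prove that \emph{every extension of index $d=2^a\ell^bc$ is equivalent to $\CC_{(V\ot U)_\ev}$ for a vertex operator superalgebra $U$}, where $c$ is square-free and $\ell$ is an admissible prime (Definition \ref{adm}). All odd primes below 277 are admissible. This covers every integer index below 450, and the case $d=2$ is the theorem of \cite{DNR1}. Theorem \ref{general} gives a version for fusion subcategories with arbitrary M\"uger center. We do not reach all integer indices; see Remark \ref{limit}.

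Free fermions no longer suffice, and most of the work goes into the construction of $U$. We prove in Theorem \ref{burnside} that every nondegenerate braided fusion category of dimension $p^aq^bc$ is realized by a vertex operator algebra, if $p,q$ are odd primes or $\{p,q\}=\{2,\ell\}$ with $\ell$ admissible. By results of Natale \cite{Na1,Na2}, such a category is, up to an Ising factor, a gauging of a finite quadratic module by a group $G$. The action of $G$ need not be trivial, in contrast with the results of \cite{EG1,GR} quoted above, and we have to lift it to a positive definite even lattice. We do so by a computation in an equivariant Witt group. The corresponding question for lattices of unrestricted signature was studied in \cite{Dr,ACH,Mo,Ne}.

The paper is organized as follows. Section 2 collects the results that we quote. In Section 3 we classify the extensions of a fusion subcategory of a nondegenerate category. Section 4 realizes gaugings by means of lattice orbifolds. Equivariant Witt groups are discussed in Section 5, and the required lattices are built from cyclotomic fields in Section 6. Categories of dimension $p^aq^bc$ are realized in Section 7. The main theorems are proved in Section 8.

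\section{Preliminaries}

This section fixes notation and states the known results on fusion categories and vertex operator algebras which are used later. Our general reference for the former is \cite{DGNO2}.

All categories are over $\C$, and $\dim$ denotes the Frobenius--Perron dimension. The reverse of a braided fusion category $\CC$ is $\ol\CC$, and $C_\CC(\BB)$ is the M\"uger centralizer of a fusion subcategory $\BB$. If $\CC$ is nondegenerate, then
$$C_\CC(C_\CC(\BB))=\BB,\qquad \dim\BB\cdot\dim C_\CC(\BB)=\dim\CC .$$
An \emph{extension} of $\BB$ is a nondegenerate braided fusion category $\MM$ with a fully faithful braided tensor functor $\BB\to\MM$. Its index equals $\dim C_\MM(\BB)$. An equivalence of extensions is a braided equivalence which intertwines the embeddings up to an isomorphism of tensor functors. Pseudounitary extensions, with their positive spherical structures, are the usual modular extensions. A fusion category of integer dimension is pseudounitary \cite{ENO1}.

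For a connected \'etale algebra $R$ in $\CC$, let $\CC_R$ be the fusion category of $R$-modules and $\CC_R^0$ the braided category of local modules. We call $\CC_R^0$ a \emph{condensation} of $\CC$. The next theorem is taken from \cite[Section 3]{DMNO} and \cite{BN}.

\begin{thm}\label{etale}
Let $\CC$ be a braided fusion category and $R\in\CC$ a connected \'etale algebra.

(1) We have $\dim\CC_R=\dim\CC/\dim R$. A free module $x\ot R$ is local if and only if $x$ centralizes $R$.

(2) If $\CC$ is nondegenerate, then $\CC_R^0$ is nondegenerate of dimension $\dim\CC/(\dim R)^2$. The free module functor and the inclusion of $\CC_R^0$ lift to a braided equivalence $\CC\bx\ol{\CC_R^0}\to\ZZ(\CC_R)$.

(3) Let $F:\CC\to\cA$ be a central functor to a fusion category, with right adjoint $I$. Then $I(\one)$ is a connected \'etale algebra. The fusion subcategory generated by the image of $F$ is equivalent to $\CC_{I(\one)}$ in such a way that $F$ becomes the free module functor.
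\end{thm}

Applying (3) to $\ot:\KK\bx\ol\KK\to\KK$ gives the canonical algebra
$$R_\KK=\bigoplus_{y\in\Irr(\KK)}y\bx y^*$$
of a braided fusion category $\KK$. If $\KK$ is nondegenerate, then $(\KK\bx\ol\KK)^0_{R_\KK}\simeq\Ve$.

A \emph{metric group} $(A,Q)$ is a finite abelian group with a nondegenerate quadratic form $Q:A\to\Q/\Z$. Metric groups classify the pointed nondegenerate categories $\CC(A,Q)$, and $\Aut^{\rm br}\CC(A,Q)=O(A,Q)$.

Let $\Rep(G)$ be a maximal Tannakian subcategory of a nondegenerate category $\DD$. The condensation $\NN=\DD^0_{\Fun(G)}$ is the \emph{core} of $\DD$, and $\dim\DD=|G|^2\dim\NN$. The group $G$ acts on $\NN$, and by maximality it stabilizes no nontrivial Tannakian subcategory. In particular, if $\NN=\CC(A,Q)$, then $Q$ vanishes on no nonzero $G$-stable subgroup of $A$.

\begin{thm}[Natale \cite{Na1,Na2}]\label{natale}
A nondegenerate braided fusion category of dimension $p^aq^bc$, with $p,q$ prime and $c$ square-free, is weakly group-theoretical. Its core is either pointed or the product of a pointed category and an Ising category.
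\end{thm}

A vertex operator algebra $X$ is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. It is \emph{positive} if, in addition, all irreducible modules other than $X$ have positive conformal weight. In that case the categorical dimensions in $\CC_X$ are positive \cite{DJX,DLN}. We say that a braided fusion category is \emph{realizable} if it is braided equivalent to $\CC_X$ for a positive $X$.

\begin{thm}[\cite{HKL,CKM1,CKM2,Mc2}]\label{ext}
Let $X,Y$ be strongly rational.

(1) $X\ot Y$ is strongly rational and $\CC_{X\ot Y}\simeq\CC_X\bx\CC_Y$.

(2) Let $R\in\CC_X$ be a connected \'etale algebra whose simple summands other than $X$ have positive integral conformal weights. Then $R$ is a strongly rational vertex operator algebra, and its module category is braided equivalent to $(\CC_X)^0_R$.
\end{thm}

\begin{lem}\label{closed}
Products and condensations of realizable categories are realizable.
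\end{lem}

\begin{proof}
The first assertion follows from Theorem \ref{ext}(1). If $X$ is positive, every connected \'etale algebra $R\in\CC_X$ has trivial twist (see \cite[Section 2.2]{GR}), so Theorem \ref{ext}(2) applies. An irreducible $R$-module has nonnegative weights. If it has a nonzero vector of weight 0, then it contains $X$, and it is isomorphic to $R$ by Frobenius reciprocity.
\end{proof}

By a vertex operator superalgebra we always mean a simple one, $V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$, whose odd part $V_\od=\bigoplus_{n\notin\Z}V_n$ is nonzero. The assumptions A1 and A2 of \cite{DNR1} together say that $V_\ev$ is positive.

A \emph{fermion} in a braided fusion category is an object $f$ with $f\ot f\cong\one$ and self-braiding $-1$. Since $H^2(\Z_2,\C^\times)=0$, an extension of $\sV$ is the same as a nondegenerate category with a chosen fermion. Those of index 2 are Kitaev's 16 categories $\CC_{F^l_\ev}$, $1\le l\le16$ \cite{Ki,LKW,DNR1}. The eight Ising categories are those with $l$ odd, so they are realizable.

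\section{Extensions of arbitrary index}

We show in this section that the extensions of a fusion subcategory are governed by its centralizer. For minimal extensions this is the torsor theorem of \cite{LKW}. The idea of recovering one factor from a condensation of a product comes from \cite{FFRS}.

Let $\CC$ be nondegenerate, $\BB\subset\CC$ a fusion subcategory and $\KK=C_\CC(\BB)$. For an extension $\DD$ of $\ol\KK$ we regard $R_\KK$ as an algebra in $\CC\bx\DD$ and set
$$\Phi_\KK(\DD)=(\CC\bx\DD)^0_{R_\KK}.$$

\begin{thm}\label{bij}
The functor $x\mapsto(x\bx\one)\ot R_\KK$ makes $\Phi_\KK(\DD)$ an extension of $\BB$, in which the centralizer of $\BB$ is braided equivalent to $C_\DD(\ol\KK)$. The map $\Phi_\KK$ is an index preserving bijection from the equivalence classes of extensions of $\ol\KK$ to those of $\BB$.
\end{thm}

\begin{proof}
Put $\cA=(\CC\bx\DD)_{R_\KK}$ and $\MM=\Phi_\KK(\DD)$, and let $F:\CC\bx\DD\to\cA$ be the free module functor. For $x,x'\in\CC$ we have
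$$\Hom_\cA(F(x\bx\one),F(x'\bx\one))=\bigoplus_{y\in\Irr(\KK)}\Hom(x\bx\one,(x'\ot y)\bx y^*)=\Hom(x,x').$$
Thus $F$ is fully faithful on $\CC$, and likewise on $\DD$. By Theorem \ref{etale}(1), it embeds $\BB$ and $C_\DD(\ol\KK)$ in $\MM$, where they centralize each other. Since
$$\dim\MM=\frac{\dim\CC\,\dim\DD}{(\dim\KK)^2}=\dim\BB\cdot\dim C_\DD(\ol\KK),$$
the second is the full centralizer of the first. In particular the index is preserved.

We claim that
\begin{equation}\label{inverse}
\ol{\Phi_\BB(\ol\MM)}\simeq\DD
\end{equation}
as extensions of $\ol\KK$. By Theorem \ref{etale}(2), $\ZZ(\cA)=\CC\bx\DD\bx\ol\MM$. Restrict the forgetful functor to a central functor $F_1:\CC\bx\ol\MM\to\cA$, and let $R$ be the algebra attached to $F_1$ by Theorem \ref{etale}(3). For simple objects $x\in\CC$ and $z\in\MM$,
$$\Hom(x\bx z,R)=\Hom_\cA(F(x\bx\one),z^*).$$
If this space is nonzero, then the simple module $F(x\bx\one)$ is local. Hence $x\in C_\CC(\KK)=\BB$, and $z$ lies in the image of $\BB$. So $R$ belongs to $\BB\bx\ol\BB$, and it is the algebra attached to the restriction of $F_1$ to this subcategory. That restriction is $\ot:\BB\bx\ol\BB\to\BB$ followed by the embedding of $\BB$ in $\cA$. Therefore $R=R_\BB$. Moreover,
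$$\dim(\CC\bx\ol\MM)_{R_\BB}=\dim\KK\cdot\dim\MM=\frac{\dim\CC\,\dim\DD}{\dim\KK}=\dim\cA .$$
It follows that $\cA\simeq(\CC\bx\ol\MM)_{R_\BB}$, with $F_1$ as the free module functor. The central structures agree, because on free modules both are given by the braiding of $\CC\bx\ol\MM$.

Apply Theorem \ref{etale}(2) to this second description of $\cA$. It shows that both sides of \eqref{inverse} are the centralizer of $\CC\bx\ol\MM$ in $\ZZ(\cA)$. The forgetful functor is fully faithful on this centralizer. It turns the two embeddings of $\ol\KK$ into $y\mapsto F(y\bx\one)$ and $y\mapsto F(\one\bx y)$, and these tensor functors are isomorphic by the definition of $R_\KK$. This proves \eqref{inverse}.

Thus $\MM\mapsto\ol{\Phi_\BB(\ol\MM)}$ is a left inverse of $\Phi_\KK$. Exchanging the roles of $\BB$ and $\KK$ shows that it is also a right inverse.
\end{proof}

\section{Lattice orbifolds}

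The aim of this section is to realize a gauging of $\CC(A,Q)$ once the group action on $A$ has been lifted to a lattice. The method is to pass to a covering group on which the cohomological data become trivial. It is due to Evans and Gannon \cite{EG1} in the case $A=0$; see also \cite{GR}.

Let $\NN$ be nondegenerate. By a \emph{crossed $G$-extension} of $\NN$ we mean a faithfully graded braided $G$-crossed fusion category $\TT=\bigoplus_{g\in G}\TT_g$ with $\TT_1=\NN$. The equivariantization $\TT^G$ is nondegenerate of dimension $|G|^2\dim\NN$. Every nondegenerate $\DD\supset\Rep(G)$ is of this form, with $\NN=\DD^0_{\Fun(G)}$ \cite[Section 4.4]{DGNO2}. For a homomorphism $\phi:H\to G$, let $\phi^*\TT$ be the crossed $H$-extension with components $\TT_{\phi(h)}$.

\begin{lem}\label{pull}
(1) If $\phi$ is injective, $(\phi^*\TT)^H$ is a condensation of $\TT^G$.

(2) If $\phi$ is surjective, $\TT^G$ is a condensation of $(\phi^*\TT)^H$.
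\end{lem}

\begin{proof}
(1) The $\Fun(G/H)$-modules in $\TT^G$ are the $H$-equivariant objects of $\TT$, and the local ones are those supported on $H$.

(2) Let $\one_k$ be the unit object of $\NN$ placed in degree $k\in\ker\phi$. The group algebra $R=\bigoplus_k\one_k$, with $H$ acting by conjugation, is a connected \'etale algebra in $(\phi^*\TT)^H$. Send an object $\bigoplus_gx_g$ of $\TT^G$ to $\bigoplus_hx_{\phi(h)}$, on which $R$ acts by translation of $h$. This is a local $R$-module, and the assignment is a braided tensor functor for the tensor product over $R$. It is fully faithful since $\TT^G$ is nondegenerate \cite[Corollary 3.26]{DMNO}. Its source and target both have dimension $|G|^2\dim\NN$, so it is an equivalence.
\end{proof}

\begin{lem}\label{cover}
Let $G$ be solvable, and let $\TT,\TT'$ be crossed $G$-extensions of $\NN$ which induce the same homomorphism $G\to\Aut^{\rm br}\NN$. Then $\phi^*\TT\simeq\phi^*\TT'$ for some surjection $\phi:H\to G$ from a finite solvable group.
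\end{lem}

\begin{proof}
We use the classification in \cite[Theorem 7.12 and Section 8]{ENO2}. Two crossed extensions with the same homomorphism differ by a class in $H^2(G,B)$, where $B$ is the finite group of invertible objects of $\NN$. If this class vanishes, they differ by a class in $H^3(G,\C^\times)$. This description is compatible with pull-back. It is therefore enough to kill any class of either kind by a finite cover with abelian kernel.

A class in $H^2(G,B)$ dies on the extension of $G$ by $B$ that it defines. A class in $H^3(G,\C^\times)$ comes from $H^3(G,\mu_n)$ with $n=|G|$. By dimension shifting it is then the image, under a connecting map, of a class in $H^2(G,B')$ with $B'={\rm Map}(G,\mu_n)/\mu_n$. So it dies on an extension of $G$ by $B'$.
\end{proof}

Let $L$ be a positive definite even lattice. Then $\CC_{V_L}=\CC(L^*/L,Q)$ with $Q(\lambda)=(\lambda,\lambda)/2$. The group $\Aut(V_L)$ contains the usual extension $O(\hat L)$ of $O(L)$ by $\Hom(L,\pm1)$, which acts on $L^*/L$ through $O(L)$.

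\begin{lem}\label{orb}
Let $H\subset O(\hat L)$ be solvable. The $h$-twisted $V_L$-modules, $h\in H$, form a crossed $H$-extension $\TT$ of $\CC_{V_L}$, and $\TT^H$ is realizable.
\end{lem}

\begin{proof}
The algebra $V_L^H$ is strongly rational \cite{Mi,CM}, and its module category is $\TT^H$ \cite{Mc2}. In particular each of its irreducible modules lies in an irreducible $h$-twisted $V_L$-module. By \cite{BK} the weights of the latter are at least $\frac14\sum_it_i(1-t_i)$, where $e^{2\pi\sqrt{-1}\,t_i}$, $0\le t_i<1$, are the eigenvalues of $h$ on $L\ot\C$. This bound is positive unless $h\in\Hom(L,\pm1)$. In that case the module is $V_{\lambda+L}$ for some $\lambda\in\frac12L^*$, and weight 0 occurs only for the vacuum of $V_L$. So $V_L^H$ is positive.
\end{proof}

\begin{prop}\label{gauge}
Let $G$ be solvable and $\TT$ a crossed $G$-extension of $\CC(A,Q)$. Suppose that $G$ acts by isometries on a positive definite even lattice $L$, and that there is a $G$-equivariant isomorphism of metric groups $L^*/L\cong A$. Then $\TT^G$ is realizable.
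\end{prop}

\begin{proof}
Let $G_1\subset O(\hat L)$ be the preimage of the image of $G$ in $O(L)$. Let $\TT'$ be the crossed $G_1$-extension of $\CC_{V_L}=\CC(A,Q)$ given by Lemma \ref{orb}. The pull-backs of $\TT$ and $\TT'$ to the solvable group $G\times_{O(L)}G_1$ induce the same homomorphism to $O(A,Q)$. By Lemma \ref{cover} there are a solvable group $H$ and surjections $\phi:H\to G$ and $\psi:H\to G_1$ with $\phi^*\TT\simeq\psi^*\TT'$.

Put $n=|H|$, and let $H$ permute the factors of $V_{E_8}^{\ot n}$ regularly. Lemma \ref{orb} gives a crossed $H$-extension $\mathcal S$ of $\Ve$ with $\mathcal S^H$ realizable. It is determined by a class $\omega\in H^3(H,\C^\times)$, and $\omega^n=1$. Hence $\psi^*\TT'$ is the pull-back of $\TT'\bx\mathcal S^{\bx n}$ along the injection
$$H\to G_1\times H^n,\qquad h\mapsto(\psi(h),h,\dots,h).$$
By Lemmas \ref{pull}(1) and \ref{closed}, $(\psi^*\TT')^H\simeq(\phi^*\TT)^H$ is realizable. By Lemma \ref{pull}(2), so is $\TT^G$.
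\end{proof}

\section{Equivariant Witt groups}

In this section we express the existence of the lattice in Proposition \ref{gauge} in terms of a Witt group, and reduce it to hyperelementary groups.

A \emph{$G$-form} is a finite $\Z G$-module $A$ with an invariant nondegenerate symmetric pairing $b:A\times A\to\Q/\Z$. It is \emph{metabolic} if it has a submodule $I$ with $I=I^\perp$. Let $\W(G)$ be the Witt group of $G$-forms. For a finite field $k$, let $\W(k,G)$ be the Witt group of invariant symmetric $k$-bilinear forms.

We recall some standard facts \cite{Dr,ACH,BT}. A form has class zero if and only if it is metabolic. If $I\subset I^\perp$ is a submodule, then $I^\perp/I$ has the same class as $A$, and for a maximal such $I$ it is an orthogonal sum of forms on simple modules. Consequently
$$\W(G)=\bigoplus_p\W(\F_p,G),\qquad 4\,\W(G)=0 .$$
The multiplicity of a self-dual simple module as a composition factor, taken modulo 2, depends only on the class.

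Let $(S,b)$ be a form on a simple module of characteristic $p$. The other forms on $S$ are $b(\epsilon\,\cdot,\cdot)$, where $\epsilon$ is a nonzero self-adjoint element of the finite field $\End_G(S)$. Suppose that $p=2$, or that the adjoint involution of this field is nontrivial. Then $\epsilon=u\bar u$ for some $u$. So in these two cases the form on $S$ is unique up to isometry, and $2[S]=0$.

Let $\W^+(G)\subset\W(G)$ be the set of classes $[L^*/L]$, where $L$ is a positive definite integral lattice on which $G$ acts by isometries. It is a submonoid of a torsion group, hence a subgroup. These subgroups are preserved by induction and by pull-back along homomorphisms.

\begin{lem}\label{sign}
If $G$ acts on $A$ by a character $G\to\{\pm1\}$, then $[A]\in\W^+(G)$. In particular $\W(\F_p,G)\subset\W^+(G)$ when $G$ is a $p$-group.
\end{lem}

\begin{proof}
For the trivial group, the residue map from the Witt group of $\Q$ onto $\bigoplus_p\W(\F_p)$ is surjective \cite[Chapter IV]{MH}, and its source is generated by positive forms of rank one. In general, let $G$ act on the resulting lattice by the given character. For the last assertion, a $p$-group acts trivially on its simple modules in characteristic $p$.
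\end{proof}

We call a group \emph{hyperelementary} if it is of the form $C\rtimes P$, with $C$ cyclic of odd order and $P$ a 2-group. The following is a version of Dress's induction theorem \cite{Dr}, for which we give a direct proof.

\begin{lem}\label{dress}
Let $x\in\W(G)$. If the restriction of $x$ lies in $\W^+(H)$ for all hyperelementary subgroups $H$, then $x\in\W^+(G)$.
\end{lem}

\begin{proof}
The Burnside ring of $G$ acts on all the Witt groups above by tensoring with permutation lattices, and it preserves $\W^+(G)$. The element $[G/H]$ acts as restriction followed by induction. By Solomon's theorem \cite[Theorem 8.10]{I} there are an odd integer $r$ and an integral combination $u$ of elements $[G/H]$, with $H$ hyperelementary, such that $v=r-u$ has character zero. By hypothesis $ux\in\W^+(G)$. We show that $v^2$ acts as zero. This suffices, since then $x=r^2x=(2r-u)ux$.

Let $J(k)\subset\W(k,G)$ consist of the classes in which all self-dual simple modules have even multiplicity. Comparing Brauer characters gives $v\W(k,G)\subset J(k)$. The group $J(k)$ is generated by the differences of two forms on one simple module $S$. Such a difference vanishes unless the characteristic is odd and $k'=\End_G(S)$ is self-adjoint. In that case it equals
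\begin{equation}\label{binary}
\Tr_{k'/k}\big((S,\beta)\ot_{k'}\langle1,-\epsilon\rangle\big)
\end{equation}
for a $k'$-bilinear form $\beta$ and some $\epsilon\in k'^\times$. A binary form over $k'$ is determined by its discriminant. Hence every element of $J(k)$ is unchanged when the form is multiplied by a scalar in $k^\times$.

Now let $y$ be the generator \eqref{binary} with $k=\F_p$. Then $vy=\Tr_{k'/\F_p}(z\ot\langle1,-\epsilon\rangle)$, where $z=v[S,\beta]\in J(k')$. By the previous paragraph, applied over $k'$, we get $vy=0$. So $v^2\W(\F_p,G)\subset vJ(\F_p)=0$.
\end{proof}

Quadratic forms carry more information than their bilinear forms. The next proof shows that the difference is accounted for by the pointed categories in Kitaev's list.

\begin{prop}\label{even}
Let $G$ act on a metric group $(A,Q)$, and assume that $Q$ vanishes on no nonzero $G$-stable subgroup. If the class of the associated bilinear form lies in $\W^+(G)$, then $(A,Q)$ is $G$-equivariantly isomorphic to $L^*/L$ for a positive definite even lattice $L$ with a $G$-action.
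\end{prop}

\begin{proof}
Choose a positive definite $L_0$ with $[L_0^*/L_0]=[A]$. Passing to the even sublattice does not change the class, so we may take $L_0$ even. Write $B^-$ for a metric group $B$ with its form negated.

The metric group $B=A\oplus(L_0^*/L_0)^-$ has a submodule $I=I^\perp$. On $I$ the quadratic form is a $G$-invariant homomorphism to $\frac12\Z/\Z$. Let $I_0$ be its kernel and $T=I_0^\perp/I_0$. Either $T=0$, or $T$ has order 4 and contains a $G$-fixed element $f$ of order 2 with $Q(f)=\frac12$.

In the second case the two elements outside $\{0,f\}$ have a common value $n/8$, $1\le n\le 8$, and $T$ is cyclic exactly when $n$ is odd. So $T$ is the discriminant form of the even sublattice $D_n$ of $\Z^n$. An element of $G$ either fixes or exchanges these two elements, and the exchange is induced by changing the sign of one coordinate. Put $L_1=L_0\oplus D_n$ with this action on $D_n$. If $T=0$, put $L_1=L_0$.

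Let $A_1=L_1^*/L_1$. The graph $J$ of the projection $I_0^\perp\to T$ is a submodule of $B\oplus T^-=A\oplus A_1^-$. The quadratic form vanishes on $J$, and $J=J^\perp$. By assumption $J\cap A=0$. Put $J_1=J\cap A_1$. The projections of $J$ to the two summands are $(J\cap A)^\perp=A$ and $J_1^\perp$. Thus $J$ defines an equivariant isometry $J_1^\perp/J_1\cong A$, and the preimage $L$ of $J_1$ in $L_1^*$ is the required lattice.
\end{proof}

\section{Cyclotomic lattices}

We now construct enough positive definite lattices for groups whose order has at most two prime divisors.

In this section $m>2$ is a power of a prime $\ell$, $E=\Q(\zeta_m)$ and $\OO=\Z[\zeta_m]$. The different $\mathfrak d$ of $E$ is a power of the prime above $\ell$. For a subgroup $\Delta$ of ${\rm Gal}(E/\Q)$, the group $\mu_m\rtimes\Delta$ acts on $\OO$.

\begin{lem}\label{ideal}
Assume that $\Delta$ contains complex conjugation. Let $\fp\nmid\ell$ be a prime of $F=E^\Delta$ whose class in the narrow class group is a square. Then there is a positive definite integral lattice $L$ with an action of $\mu_m\rtimes\Delta$ such that the prime-to-$\ell$ part of $L^*/L$ is isomorphic to the module $\OO/\fp\OO$.
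\end{lem}

\begin{proof}
Write $\fp=\alpha\mathfrak a^2$, with $\alpha\in F$ totally positive and $\mathfrak a$ a fractional ideal of $F$. Take $L=\mathfrak a\OO$ with the invariant positive definite form $\Tr_{E/\Q}(\alpha x\bar y)$. Its dual is $\alpha^{-1}\mathfrak a^{-1}\mathfrak d^{-1}=\fp^{-1}\mathfrak d^{-1}L$.
\end{proof}

We will use the following consequence of genus theory: a real cyclic field of 2-power degree in which only one prime ramifies has odd narrow class number. For the real subfield of $\Q(\zeta_{2^n})$ this is Weber's theorem.

\begin{prop}\label{pgroup}
If $G$ is an $\ell$-group, then $\W^+(G)=\W(G)$.
\end{prop}

\begin{proof}
By Lemma \ref{sign} we need only consider forms in characteristic $p\ne\ell$.

Suppose first that $\ell$ is odd. By Lemma \ref{dress} we may assume that $G$ is cyclic. Let $S$ be a nontrivial simple module with a form. After dividing by the kernel of the action, $G=\mu_m$ and $S=\OO/\mathfrak P$ for a prime $\mathfrak P\nmid\ell$. A module of this shape is self-dual exactly when $\mathfrak P=\fp\OO$ for a prime $\fp$ of the maximal real subfield $F$ which is inert in $E$. Its adjoint involution sends $\zeta_m$ to $\zeta_m^{-1}$, so its form is unique.

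Neither $\fp$ nor the prime of $F$ above $\ell$ splits in $E$. By the existence theorem for Hilbert symbols \cite[71:19 and 71:19a]{O}, some $\alpha\in F^\times$ fails to be a local norm from $E$ at exactly these two places. Then $\alpha$ is totally positive. Its valuation is odd at $\fp$ and even at all other inert primes. Multiplying by a square, we may assume that $\alpha$ is integral. Let $L=\OO$ with the form $\Tr_{E/\Q}(\alpha x\bar y)$. Away from $\ell$, the module $L^*/L$ agrees with $\OO/\alpha\OO$, and $S$ is its only self-dual composition factor of odd multiplicity. Hence $[L^*/L]-[S]\in\W(\F_\ell,G)$, and $[S]\in\W^+(G)$ by Lemma \ref{sign}.

Now let $\ell=2$. A Sylow 2-subgroup of an orthogonal group over $\F_p$, $p$ odd, permutes the summands of an orthogonal decomposition into subspaces of dimension at most 2 \cite{CF}. So every class in $\W(\F_p,G)$ is a sum of classes induced from forms of dimension at most 2. Dimension 1 is covered by Lemma \ref{sign}. By pull-back, it remains to treat a plane $S$ with $G$ a Sylow 2-subgroup of $O(S)$.

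The group $O(S)$ is dihedral of order $2(p-\eta)$, where $\eta=\pm1$ determines $S$ up to isometry. So $G$ is dihedral of order $2m$, where $m$ is the 2-part of $p-\eta$. If $m=2$, then $G$ stabilizes two orthogonal lines and we are done. Let $m\ge4$, and let $\Delta$ be generated by complex conjugation. As $p\equiv\pm1\pmod m$, the prime $p$ splits completely in $F=E^\Delta$. By Weber's theorem, Lemma \ref{ideal} applies to a prime $\fp\mid p$. The odd part $S'$ of the resulting $L^*/L$ is a plane over $\F_p$.

The group $\mu_m\rtimes\Delta$ acts faithfully on $S'$, since its center acts by $\pm1$. Thus $O(S')$ contains a rotation of order 4, which forces $S'$ to have the same sign $\eta$ as $S$. By Sylow's theorem, some isometry $S'\to S$ carries $\mu_m\rtimes\Delta$ onto $G$. We use it to identify these groups. Then $[L^*/L]-[S]\in\W(\F_2,G)$, and Lemma \ref{sign} completes the proof.
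\end{proof}

\begin{de}\label{adm}
An odd prime $\ell$ is an \emph{admissible prime} if, for all $n\ge1$ and every real subfield $F$ of $\Q(\zeta_{\ell^n})$ of 2-power index, the primes of $F$ above 2 are squares in the narrow class group of $F$. A pair of distinct primes is \emph{admissible} if both are odd, or if one is 2 and the other is an admissible prime.
\end{de}

\begin{lem}\label{277}
Let $\ell$ be an odd prime with $2^{\ell-1}\not\equiv1\pmod{\ell^2}$. Then $\ell$ is admissible if the index of $\langle2\rangle$ in $\F_\ell^\times$ is a power of 2, or if $\Q(\zeta_\ell)$ has odd class number. In particular, all odd primes $\ell<277$ are admissible.
\end{lem}

\begin{proof}
Let $F$ be as in Definition \ref{adm}, and let $F_0\subset F$ be the decomposition field of 2. The primes of $F$ above 2 are extended from $F_0$, so it suffices to show that $F_0$ has odd narrow class number. By the congruence condition, $\langle2\rangle$ contains the Sylow $\ell$-subgroup of $(\Z/\ell^n)^\times$. Hence $F_0\subset\Q(\zeta_\ell)$.

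In the first case $F_0$ is cyclic of 2-power degree, and genus theory applies. In the second case, suppose that $F_0$ has a quadratic extension unramified at all finite primes. It is not contained in $\Q(\zeta_\ell)$, where $\ell$ is totally ramified. So it yields an unramified quadratic extension of $\Q(\zeta_\ell)$, which is impossible.

The congruence condition holds for all $\ell<1093$. For $\ell<277$ the class number of $\Q(\zeta_\ell)$ is even only when $\ell=29,113,163,197,239$ (see \cite[Theorem 10.2 and the tables]{Wa}). For these primes the index of $\langle2\rangle$ is $1,4,1,1,2$ respectively.
\end{proof}

\begin{thm}\label{two}
Let $\{p,q\}$ be an admissible pair and $|G|=p^aq^b$. Then $\W^+(G)$ contains $\W(\F_p,G)$ and $\W(\F_q,G)$.
\end{thm}

\begin{proof}
By Lemma \ref{dress} we may assume that $G=C\rtimes P$ is hyperelementary, and it is enough to consider a form on a simple module $S$. Recall that a normal $r$-subgroup acts trivially on a simple module of characteristic $r$. If $p$ and $q$ are odd, then $G$ is cyclic. It therefore acts on $S$ through a group of prime power order, and Proposition \ref{pgroup} applies.

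Let $\{p,q\}=\{2,\ell\}$. In characteristic $\ell$ the action factors through $P$. So Proposition \ref{pgroup} gives
\begin{equation}\label{ell}
\W(\F_\ell,G)\subset\W^+(G)
\end{equation}
for every hyperelementary $\{2,\ell\}$-group $G$.

Let $S$ have characteristic 2. We may assume that $S$ is faithful and, by Proposition \ref{pgroup}, that $C$ and $P$ are both nontrivial. The centralizer of $C$ in $P$ is a normal 2-subgroup, so it is trivial. Thus $G=\mu_m\rtimes\Delta$, where $m$ is a power of $\ell$ and $\Delta$ is a nontrivial 2-subgroup of the cyclic group ${\rm Gal}(E/\Q)$. In particular $\Delta$ contains complex conjugation. Put $F=E^\Delta$, with ring of integers $\OO_F$.

The vectors of $S$ fixed by $\mu_\ell$ form a proper submodule, hence vanish. So $S$ is a module over the skew group ring $(\OO/2\OO)\rtimes\Delta$. As $E/F$ is unramified at 2, this ring is $\End_{\OO_F}(\OO/2\OO)$. Its simple modules are the $\OO/\fp\OO$ for the primes $\fp\mid2$ of $F$. Since $\ell$ is admissible, Lemma \ref{ideal} gives a lattice $L$ such that the prime-to-$\ell$ part of $L^*/L$ is isomorphic to $S$. The form on $S$ is unique, so $[L^*/L]-[S]\in\W(\F_\ell,G)$. Now use \eqref{ell}.
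\end{proof}

\section{Categories of dimension $p^aq^bc$}

We can now combine the last three sections. Call a positive integer $n$ \emph{good} if $n=p^aq^bc$ for an admissible pair $\{p,q\}$, integers $a,b\ge0$ and a square-free $c$. Every integer divisible by the square of at most one prime is good.

\begin{thm}\label{burnside}
A nondegenerate braided fusion category $\DD$ is realizable if its dimension is a good integer, or if it is nilpotent.
\end{thm}

\begin{proof}
Write $\dim\DD=p^aq^bc$ as above; we may assume that $c$ is prime to $pq$. Let $\Rep(G)$ be a maximal Tannakian subcategory and $\NN$ the core. Since $|G|^2$ divides $\dim\DD$, the group $G$ is a $\{p,q\}$-group, and so it is solvable.

Suppose that $\NN=\CC(A,Q)$ is pointed. The form $A$ is the orthogonal sum of its Sylow subgroups. Those for $p$ and $q$ have classes in $\W^+(G)$ by Theorem \ref{two}. The others have prime order, so $G$ acts on them by signs and Lemma \ref{sign} applies. Thus $[A]\in\W^+(G)$. Proposition \ref{even} provides an even lattice, and $\DD$ is realizable by Proposition \ref{gauge}.

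Otherwise $\NN$ is the product of a pointed category and an Ising category, by Theorem \ref{natale}. Then $4$ divides $\dim\DD$, so $2\in\{p,q\}$. The two types of core are distinguished by the multiplicative central charge $\xi$ of the positive spherical structure. Indeed, $\xi$ is multiplicative and is unchanged on passing to the core. It satisfies $\xi^8=1$ for pointed categories and $\xi^8=-1$ for Ising categories \cite[Section 6 and Appendix B]{DGNO2}.

Let $\II$ be an Ising category. Then $\DD\bx\II$ has good dimension and $\xi^8=1$. Its core is therefore pointed, and it is realizable by the first case. As $\DD$ is a condensation of $(\DD\bx\II)\bx\ol\II$, it is realizable by Lemma \ref{closed}.

Finally, a nilpotent braided fusion category is a product of braided fusion categories of prime power dimension \cite[Theorem 1.1]{DGNO1}, and the factors are nondegenerate if the product is.
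\end{proof}

\section{Realization of the extensions}

In this section we prove the main results, first for general fusion subcategories and then for those which come from vertex operator superalgebras.

\begin{thm}\label{general}
Let $X$ be a strongly rational vertex operator algebra, $\BB\subset\CC_X$ a fusion subcategory and $\KK$ its centralizer. Assume that the simple objects of $\KK$ have positive categorical dimensions and nonnegative conformal weights; this is automatic if $X$ is positive.

(1) Let $Y$ be positive and $j:\ol\KK\to\CC_Y$ an extension. Then
$$W=\bigoplus_{y\in\Irr(\KK)}y\ot j(y)^*$$
is a strongly rational vertex operator algebra containing $X\ot Y$, and $\CC_W\simeq\Phi_\KK(\CC_Y)$. If $X$ is positive, so is $W$.

(2) Let $\MM$ be an extension of $\BB$ of index $d$. Suppose that $d\cdot\dim\KK$ is a good integer, or that $\KK$ and $C_\MM(\BB)$ are both nilpotent. Then $\MM$ is equivalent, as an extension of $\BB$, to $\CC_W$ for some $W$ as in (1).
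\end{thm}

\begin{proof}
(1) A fusion category has at most one spherical structure with positive dimensions. Hence $j$ preserves ribbon structures, and the twists of $y$ and $j(y)^*$ are inverse to each other. So the conformal weight of $y\ot j(y)^*$ is an integer. It is positive for $y\ne X$, because $Y$ is positive. Apply Theorem \ref{ext} to $R_\KK\in\CC_{X\ot Y}$. The last assertion follows from the proof of Lemma \ref{closed}.

(2) By Theorem \ref{bij}, $\MM\simeq\Phi_\KK(\DD)$ for an extension $\DD$ of $\ol\KK$ with $\dim\DD=d\cdot\dim\KK$ and $C_\DD(\ol\KK)\simeq C_\MM(\BB)$. By (1) it suffices to show that $\DD$ is realizable. In the first case this is Theorem \ref{burnside}.

In the second case put $\KK_0=\ol\KK$ and $\KK_{i+1}=(\KK_i)_{\rm ad}$, so that $\KK_r=\Ve$ for some $r$. By \cite[Proposition 3.25]{DGNO2} we have $C_\DD(\KK_{i+1})_{\rm ad}\subset C_\DD(\KK_i)$. Hence the $r$-th iterated adjoint subcategory of $\DD=C_\DD(\KK_r)$ lies in the nilpotent category $C_\DD(\ol\KK)$. So $\DD$ is nilpotent, and Theorem \ref{burnside} applies again.
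\end{proof}

Let $V$ be a vertex operator superalgebra with $V_\ev$ strongly rational. Then $V_\od$ is a fermion in $\CC_{V_\ev}$ \cite{Mc1}. Its twist is $-1$, so its categorical dimension is 1. Let $\CC^0_{V_\ev}$ be its centralizer. A simple object $x$ lies in $\CC^0_{V_\ev}$ exactly when the weights of $x$ and of its fusion product with $V_\od$ differ by $\frac12$ modulo $\Z$. This holds for the simple $V_\ev$-submodules of $V$-modules, and conversely such an $x$ induces to a $V$-module \cite[Proposition 2.65]{CKM1}. So our notation agrees with that of \cite{DNR1}.

\begin{thm}\label{main}
Let $V$ be a vertex operator superalgebra such that $V_\ev$ is strongly rational.

(1) For every $d$, the extensions of $\CC^0_{V_\ev}$ of index $d$ correspond bijectively, up to equivalence, to the pairs $(\DD,f)$ of a nondegenerate braided fusion category of dimension $2d$ and a fermion in it. If $U$ is a vertex operator superalgebra with $U_\ev$ positive, then $(\CC_{U_\ev},U_\od)$ corresponds to $\CC_{(V\ot U)_\ev}$.

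(2) The extensions of index 2 are the categories $\CC_{(V\ot F^l)_\ev}$, $l\ge 1$. Two of them are equivalent, as extensions or as braided categories, if and only if their values of $l$ agree modulo 16.

(3) An extension $\MM$ of index $d$ is equivalent to $\CC_{(V\ot U)_\ev}$, for a vertex operator superalgebra $U$ with $U_\ev$ positive, in each of the following cases:
\begin{itemize}
\item[(a)] $d=2^a\ell^bc$, where $c$ is square-free and $\ell$ is an admissible prime, for instance any odd prime below 277;
\item[(b)] the centralizer of $\CC^0_{V_\ev}$ in $\MM$ is nilpotent;
\item[(c)] this centralizer is braided equivalent to $\CC^0_{U'_\ev}$ for a vertex operator superalgebra $U'$ with $U'_\ev$ positive.
\end{itemize}
\end{thm}

\begin{proof}
Take $X=V_\ev$ and $\BB=\CC^0_{V_\ev}$. Then $\KK\simeq\sV$ is generated by $V_\od$, and it satisfies the assumptions of Theorem \ref{general}.

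(1) The bijection is that of Theorem \ref{bij}. The simple vertex operator algebra
$$(V\ot U)_\ev=V_\ev\ot U_\ev\oplus V_\od\ot U_\od$$
is an extension of $V_\ev\ot U_\ev$ by a simple current of order 2. The structure of such an extension is unique up to isomorphism. So it is the algebra $W$ of Theorem \ref{general}(1) for $Y=U_\ev$.

(2) The assertions about extensions follow from (1) and Kitaev's list. The Witt class of $\Phi_\KK(\DD)$ is the product of those of $\CC_{V_\ev}$ and $\DD$. Kitaev's 16 categories have distinct Witt classes, as they are pseudounitary with distinct central charges \cite[Section 5]{DMNO}. So the 16 extensions are also inequivalent as braided categories.

(3) Let $(\DD,f)$ correspond to $\MM$. In case (a) the integer $2d$ is good. Thus in cases (a) and (b) the category $\DD$ is realizable, by the proof of Theorem \ref{general}(2). In case (c), Theorem \ref{bij} shows that $\DD$ is an extension of $\CC^0_{U'_\ev}$ of index 2. It is realizable by (2) applied to $U'$.

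In all cases, write $\DD\simeq\CC_Y$ with $Y$ positive. The fermion $f$ has dimension 1 and twist $-1$. Hence $U=Y\oplus f$ is a vertex operator superalgebra \cite[Theorem 1.1]{CKL}, and $\MM\simeq\CC_{(V\ot U)_\ev}$ by (1).
\end{proof}

The superalgebra $U$ in (3) depends only on $(\DD,f)$. So, as with free fermions, for each index in (a) a single list of superalgebras serves all $V$.

\begin{rem}\label{limit}
{\rm An integer index in Theorem \ref{main} is even, since the centralizer contains $\sV$. The even integers not covered by (3)(a) have relative density at most
$$\sum_{2<p<q}\frac1{p^2q^2}+\sum_{p\ge277}\frac1{p^2}<0.02,$$
where $p,q$ run over primes, and the smallest of them is 450. We do not settle these indices. Without any restriction on the index, the problem is as hard as the reconstruction problem itself. Indeed, let $V_\ev$ be positive and let $\NN$ be any pseudounitary modular category. Then $\CC_{V_\ev}\bx\ol{\CC_{V_\ev}}\bx\NN$ is a pseudounitary extension of $\CC^0_{V_\ev}$, and if it is realizable then so is $\NN$, by Lemma \ref{closed}.}
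\end{rem}

\end{document}
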